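# Global anomalies of five-branes in M-theory on non-orientable manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the anomalies of M-theory in the presence of five-branes cancel, globally as well as perturbatively, on all pin$^+$ manifolds, orientable or not. The relevant bordism group is $\mathbb Z_8\times\mathbb Z_2^4$, and we evaluate the anomaly on explicit generators. On $\mathbb{RP}^{12}$ the gravitino contributes a sixteenth root of unity, which is cancelled by the fermions of a five-brane on $\mathbb{RP}^7$.

## 1 Introduction

M-theory is invariant under reflections, provided that its three-form changes sign. It should therefore make sense on non-orientable manifolds, and it should continue to do so when branes are present. This is a strong requirement, since the theory has no couplings that could be adjusted to meet it.

The cancellation of five-brane anomalies by inflow began with [1]. Witten [2] found that a normal bundle term $p_2(N)/24$ was left over. De Alwis [3] constructed an action for supergravity with brane sources and proposed a counterterm for this anomaly. His argument was perturbative, assumed an extension of the Thom isomorphism, and required topological restrictions, among them the integrality of $p_1/4$. The perturbative problem was solved by Freed, Harvey, Minasian and Moore [4] using a formula of Bott and Cattaneo [5] (see also [6]).

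Two groups of results are known for global anomalies. On *spin* manifolds, Monnier [7] proved cancellation in the presence of five-branes, subject to the vanishing of a bordism group. That group was treated in part in [8] and found to vanish by Sheckler [9]. On *non-orientable* manifolds, Witten [10] showed that the closed membrane is consistent. Freed and Hopkins [11], extending [12], showed the same for the bulk theory *without branes*. To our knowledge five-branes on non-orientable manifolds have not been treated.

This case does not follow by combining the earlier ones. Without branes the gravitino anomaly is a sign. With a five-brane, manifolds such as $\mathbb{RP}^{12}$ become admissible, and on these it can have order sixteen. Moreover the bordism group of the five-brane no longer vanishes, so the anomaly cannot be reduced to its polynomial.

We shall prove that the total anomaly nevertheless vanishes, with no restriction on the topology beyond flux quantization. We work in the low-energy theory, with smoothly embedded five-branes of unit charge. Coincident five-branes, open membranes and boundaries of space-time are not considered.

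In section two we describe the backgrounds. In section three we include the self-dual field and state the result, equation (3.8). In section four we show that the anomaly is a bordism invariant, and in section five we bound the order of the bordism group. In section six we construct five configurations and compute their contributions. In section seven we show that they generate the group, complete the proof and draw some consequences.

## 2 Five-brane backgrounds

We use the usual criterion [13]. The anomaly of an eleven-dimensional theory is a phase $e^{2\pi i\mathcal A}$ attached to closed twelve-dimensional backgrounds, and it must be trivial on all of them. Mapping tori give the traditional global anomalies. Equations between such phases are understood modulo integers.

Let $Z$ be a closed pin$^+$ twelve-manifold. We write $L$ for its orientation line bundle, $x=w_1(L)$, and $\tilde{\mathbb Z}$ for the integers twisted by $L$. The field strength $G$ is a closed $L$-valued four-form, and $2G$ must represent a class in $H^4(\,\cdot\,;\tilde{\mathbb Z})$ that reduces to $w_4$ [12, 11].

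We regard the $C$-field as a shifted differential cocycle [14, 7]. Every $G$ obeying the above condition is then the field strength of a $C$-field. Two $C$-fields differ by an element $a$ of the differential cohomology group $\check H^4(\,\cdot\,;\tilde{\mathbb Z})$, whose field strength we call $F_a$.

The five-brane sweeps out a closed seven-manifold $U\subset Z$. It is oriented, because it couples to the untwisted dual potential. Its normal bundle $N$ has structure group $O(5)$, with $\det N=L|_U$. The $C$-field lives on the compact manifold $Z^\circ$ obtained by replacing $U$ with the sphere bundle $\pi:S(N)\to U$. On $\partial Z^\circ=S(N)$ we require, as in [4],

$$G=\tfrac12 e+\pi^*\bar G. \tag{2.1}$$

Here $e$ is the Euler form of the vertical tangent bundle. Any field of unit flux can be brought to this form by adding an exact form. We have [5]

$$\pi_*e=2,\qquad \pi_*e^2=0,\qquad \pi_*e^3=2p_2(N). \tag{2.2}$$

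It is useful to consider these data without the ambient space. A *brane structure* on an oriented Riemannian manifold $V$ is a rank five bundle $N$ with connection, together with a pin$^+$ structure on $TV\oplus N$. We put $L=\det N$. By a $C$-field on $V$ we mean one on $S(N)$ obeying (2.1). By the Gysin sequence, two of these differ by an element of $\check H^4(V;\tilde{\mathbb Z})$.

Such a field exists on every compact $V$ of dimension eight, and hence, taking $V=U\times[0,1]$, in dimension seven. To see this note that $w_2(N)=w_2(V)$, so that

$$w_4(TV\oplus N)=w_4(N)+x\,w_3(V)+v_4(V), \tag{2.3}$$

where $v_4=w_4+w_2^2$ is the Wu class. On $S(N)$ the first term lifts to the twisted Euler class. The second lifts to the product of the twisted Euler class of $L$ with $W_3(V)$. By Poincaré duality, the third lifts if it pairs to zero with every torsion class $a\in H^4(V,\partial V;\tilde{\mathbb Z})$. This is so because $\int v_4a=\int a^2=0$.

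Next consider the fermions. The preimage of $SO(n)\times O(5)$ in $Pin^+(n+5)$ is

$$\big(Spin(n)\times_{\mathbb Z_2}Spin(5)\big)\times\mathbb Z_2, \tag{2.4}$$

the last factor being generated by the product of the five normal gamma matrices. The self-adjoint Dirac operator $D_Z$ acts on a Clifford module of complex rank 64. Along $U$, the volume element of $TU$ splits this module into two halves of rank 32. Each is associated to the representation $\mathbf 8\otimes\mathbf 4$ of (2.4), with a definite action of $\mathbb Z_2$.

The world-volume fermions are Goldstinos, so they take values in one of these halves. We call their Dirac operator $D_U$. The half is the one for which, when $U=\partial V$, the index theorem [15] reads

$${\rm ind}\,D_V=\int_V\hat A(V)\,{\rm ch}\,\mathbb S(N)-\xi(D_U). \tag{2.5}$$

Here $\mathbb S(N)$ is the spinor bundle of $N$ and $\xi=\frac12(\eta+\dim\ker)$. The index is even because the representation is quaternionic.

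The Chern–Simons term and the gravitino together contribute

$$\Phi=\int_{Z^\circ}\Big(\tfrac16G^3-G\,I_8\Big)-\tfrac12\xi(D_Z;TZ-2),\qquad I_8=\tfrac1{48}\big(p_2-\tfrac14p_1^2\big). \tag{2.6}$$

In $I_8$ we may use any connection on the stable tangent bundle that restricts on $U$ to the given one on $TU\oplus N$. We need two results of [11].

1. For a real bundle $W$, the phase $\frac12\xi(D_Z;W)$ is independent of metrics and connections and is a pin$^+$ bordism invariant.
2. If $U$ is empty then $\Phi=0$.

## 3 The bulk phase and the self-dual field

The phase $\Phi$ depends only on the data $(U,N,C)$. For if $Z$ and $Z'$ share these data, we may glue $Z^\circ$ to the reverse of $Z'^\circ$. The result has no five-brane, and it is pin$^+$ bordant to $Z-Z'$ by attaching $D(N)\times[0,1]$, where $D(N)$ is the disc bundle. The two results just quoted give $\Phi(Z)=\Phi(Z')$.

Suppose that $(U,N,C)$ is the boundary of $(V,N,C)$. Then we may take for $Z$ the boundary of the disc bundle over $V$. The gravitino term vanishes, $Z^\circ$ is the sphere bundle over $V$, and (2.2) gives

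$$\Phi=\int_V\big(J+\tfrac12\bar G^2\big),\qquad J(TV,N)=\tfrac1{24}p_2(N)-I_8(TV\oplus N). \tag{3.1}$$

The overall sign here fixes our convention relating the flux to the orientation of $U$. The perturbative cancellation [2, 4] is the identity

$$J=\tfrac1{192}\Big[\big(p_1(V)-p_1(N)\big)^2-4p_2(V)+4p_2(N)\Big]=\Big[\tfrac12\hat A(V)\,{\rm ch}\,\mathbb S(N)-\tfrac18\mathcal L(V)\Big]_8, \tag{3.2}$$

where $\mathcal L$ is the Hirzebruch form.

So far $\Phi$ is defined only on triples that occur in some $Z$. It is additive under disjoint union, and $\mathbb R/\mathbb Z$ is divisible, so it extends additively to all triples. We fix any such extension. In section seven it will turn out to be unique.

The self-dual field requires a quadratic refinement of the pairing $\langle a,a'\rangle=\int_Ua\cup a'\in\mathbb R/\mathbb Z$ on $\check H^4(U;\tilde{\mathbb Z})$. Following Witten's treatment of the spin case [2, 16], we take the one supplied by the bulk,

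$$q(a)=\Phi(C+a)-\Phi(C). \tag{3.3}$$

When the fields extend over $V$ this is the familiar $\frac12\int_V(F_a^2+2F_a\bar G)$. In particular the cylinder gives, for a twisted three-form $\omega$,

$$q(\omega)=\int_U\big(\omega\,\bar G+\tfrac12\omega\,d\omega\big). \tag{3.4}$$

Let us verify that in general

$$q(a+a')-q(a)-q(a')=\langle a,a'\rangle. \tag{3.5}$$

By (3.4), which holds for every $C$, both sides change equally when a three-form is added to $a$ or $a'$. Their classes are dual to three-cycles, which can be made disjoint in $U$. We may therefore assume that $a$ and $a'$ have disjoint supports, so that the right hand side is zero.

Choose $f:U\to(-\frac12,\frac12)$ with $0$ as a regular value, positive on the support of $a$ and negative on that of $a'$. Put

$$V=\{(u,z)\in U\times\mathbb C:\ |z|\le1,\ {\rm Re}\,z^2=f(u)\}.$$

This hypersurface inherits a brane structure and a $C$-field from $U$. Over $f>0$ it has two sheets, and we add $a$ on the sheet ${\rm Re}\,z>0$. Over $f<0$ we add $a'$ on the sheet ${\rm Im}\,z>0$. The boundary consists of four copies of $U$ with alternating orientations, carrying $a+a'$, $a'$, $0$ and $a$. With the stable connection pulled back from $U$, the integrand of (3.1) comes locally from seven dimensions and vanishes. This proves (3.5).

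A closed $\omega$ with integral periods is pure gauge, so (3.4) shows that $\bar G$ has integral periods on $U$. Hence the equation $\bar G+F_a=0$ has solutions, which we call critical. The components of the set of solutions form a torsor for $T={\rm Tors}\,H^4(U;\tilde{\mathbb Z})$, and $q$ is constant on each by (3.4). Summing over components, define

$$e^{2\pi i\gamma}=|T|^{-1/2}\sum e^{2\pi iq(a)}. \tag{3.6}$$

The right hand side has modulus one because the linking form on $T$ is nondegenerate.

The anomaly of a self-dual field with refinement $q$ is $\frac18\eta(U)+\gamma$ [17]. In our case $\eta(U)$ is the eta invariant of the signature operator with coefficients in $L$. It is normalized so that the $L$-twisted signature of a manifold $V$ bounded by $U$ is $\sigma=\int_V\mathcal L-\eta(U)$ [15]. The total anomaly is therefore

$$\mathcal A=\Phi-\tfrac12\xi(D_U)+\tfrac18\eta(U)+\gamma. \tag{3.7}$$

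The physical input to this paper is the identification of (3.7) as the anomaly. Our result is the following mathematical statement about it.

*For every closed pin$^+$ twelve-manifold $Z$, every closed oriented seven-dimensional submanifold $U$, and every $C$-field on $Z^\circ$ obeying (2.1),*

$$\mathcal A=0\pmod 1. \tag{3.8}$$

## 4 Bordism invariance

The combination $\Phi+\gamma$ is the phase of the sum of $e^{2\pi i\Phi}$ over the components of the space of $C$-fields with $\bar G=0$. Thus $\mathcal A$ does not depend on $C$. We now show that it vanishes if the brane structure on $U$ extends over an eight-manifold $V$. The argument is a twisted version of one due to Brumfiel and Morgan [18], which was applied to self-dual fields by Monnier [17].

By section two $V$ carries a $C$-field, and we use its restriction to $U$. We first arrange that $\bar G|_U=0$.

Let $\mathcal F$ be the group of flat fields on $U$ that extend flatly over $V$. Its image $T_0$ in $T$ is the image of ${\rm Tors}\,H^4(V;\tilde{\mathbb Z})$. By (3.1), $q$ vanishes on $\mathcal F$. By duality, a field extends over $V$ exactly when it pairs trivially with $\mathcal F$.

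Let $a_0$ be critical. For $f\in\mathcal F$ we have $\langle a_0,f\rangle=q(a_0+f)-q(a_0)$, which depends only on the image of $f$ in $T_0$. This character of $T_0$ extends to $T$, so it equals $\langle t,f\rangle$ for some flat field $t$. Then $a_0-t$ is critical and extends over $V$. Adding it to $C$ achieves $\bar G|_U=0$, and $q$ becomes a function on $T$.

Since $q$ vanishes on $T_0$, the cosets of $T_0$ outside $T_0^\perp$ sum to zero in (3.6). So $\gamma$ is the phase of the sum over $T_0^\perp/T_0$, where $T_0^\perp$ consists of the torsion classes that extend over $V$.

Let $\Lambda$ be the image of $H^4(V,U;\tilde{\mathbb Z})$ in the twisted real cohomology of $V$. It is a nondegenerate lattice of signature $\sigma$. By Lefschetz duality, $\Lambda^*$ is the image of the integral classes on $V$ whose restriction to $U$ is torsion. The exact sequence of the pair then gives $\Lambda^*/\Lambda=T_0^\perp/T_0$. With $k=[2\bar G]\in\Lambda\otimes\mathbb R$, equation (3.1) gives

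$$q(a)=\tfrac12(a\cdot a+a\cdot k),\qquad a\in\Lambda^*.$$

This vanishes modulo one on $\Lambda$, so $k$ is a characteristic vector. For such a vector van der Blij's formula [19] states that

$$\sum_{a\in\Lambda^*/\Lambda}e^{\pi i(a\cdot a+a\cdot k)}=|\Lambda^*/\Lambda|^{1/2}\,e^{2\pi i(\sigma-k\cdot k)/8}.$$

Hence

$$\tfrac18\eta(U)+\gamma=\tfrac18\int_V\big(\mathcal L-4\bar G^2\big). \tag{4.1}$$

Combining this with (2.5), (3.1) and (3.2), we find $\mathcal A=\frac12{\rm ind}\,D_V$, which is an integer.

Writing $\Omega_n$ for the bordism groups of brane structures, we have shown that the anomaly is a homomorphism

$$\mathcal A:\Omega_7\to\mathbb R/\mathbb Z. \tag{4.2}$$

Note that the $C$-field has dropped out of the bordism problem.

## 5 A bound on the bordism group

Let $\Omega^0_n$ be the corresponding groups with $N$ oriented. By (2.4), $\Omega_n=\Omega^0_n(B\mathbb Z_2)$. The group $\Omega^0_n$ is the reduced spin bordism group of the Thom space $MSO(5)$ in degree $n+5$. After inverting 2, the homology of $BSO(5)$ and spin bordism are both free and lie in degrees divisible by four. So there is no odd torsion.

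At the prime 2 and for $n\le7$, the Adams spectral sequence has $E_2={\rm Ext}_{A_1}(M,\mathbb Z_2)$ [20]. Here $A_1$ is the algebra generated by $Sq^1$ and $Sq^2$, and $M=\mathbb Z_2[w_2,w_3,w_4,w_5]\,u$. The Thom class obeys $Sq^1u=0$ and $Sq^2u=w_2u$. The Wu formulae are

$$Sq^1w_2=w_3,\quad Sq^1w_4=w_5,\quad Sq^2w_3=w_2w_3+w_5,\quad Sq^2w_4=w_2w_4,\quad Sq^2w_5=w_2w_5.$$

The elements $u,w_2u,w_3u,w_5u$ span a copy of $A_1/A_1Sq^1$. Adjoining $w_4u$ gives a submodule $P$, with quotient $\mathbb Z_2$ in degree four. Put

$$m_4=w_2^2u,\qquad m_5=w_2w_3u,\qquad m_6=w_2w_4u.$$

Then $Sq^1m_4=0$, and in degrees six, seven and eight respectively,

$$\begin{aligned}
Sq^2m_4&=(w_2^3+w_3^2)u,& Sq^1m_5&=w_3^2u,\\
Sq^1Sq^2m_4&=w_2^2w_3u,& Sq^2m_5&=(w_2^2w_3+w_2w_5)u,& Sq^1m_6&=(w_3w_4+w_2w_5)u,\\
Sq^1Sq^2m_5&=w_3w_5u,& Sq^2Sq^1m_5&=w_2w_3^2u,& Sq^2m_6&=(w_2^2w_4+w_3w_5)u.
\end{aligned}$$

It follows that the map

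$$P\oplus\Sigma^4(A_1/A_1Sq^1)\oplus\Sigma^5A_1\oplus\Sigma^6A_1\longrightarrow M \tag{5.1}$$

is bijective through degree seven and injective in degree eight. It therefore induces an isomorphism on ${\rm Ext}^{s,t}$ for $t-s\le7$.

The module $A_1/A_1Sq^1$ contributes one tower, and a free module contributes one $\mathbb Z_2$. The module $\mathbb Z_2$ contributes the pattern $\mathbb Z,\mathbb Z_2,\mathbb Z_2,0$ of real K-theory. Thus

$$\Omega^0_0=\mathbb Z,\qquad\Omega^0_4=\mathbb Z^2,\qquad|\Omega^0_5|\le4,\qquad|\Omega^0_6|\le4,\qquad\Omega^0_n=0\quad(n=1,2,3,7). \tag{5.2}$$

In the Atiyah–Hirzebruch spectral sequence for $\Omega_7$, only the groups $H_p(B\mathbb Z_2;\Omega^0_{7-p})$ with $p=7,3,2,1$ can be non-zero. We conclude that

$$|\Omega_7|\le2\cdot4\cdot4\cdot4=128. \tag{5.3}$$

## 6 Five-branes in projective bundles

Let $X$ be a closed simply connected manifold of dimension $2j$, with $j=0,2$ or $4$. Let $F$ be a real bundle over $X$ of rank $13-2j$, with $w_2(F)=w_2(X)$. We take $Z=\mathbb P(F)$. Its orientation bundle $L$ is the tautological line, and

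$$TZ\oplus\mathbb R=TX\oplus(F\otimes L). \tag{6.1}$$

This gives $w_2(Z)=0$, and we choose either pin$^+$ structure.

Let $Y\subset X$ be a $j$-dimensional submanifold with normal bundle $\nu$. Suppose that $F|_Y=E\oplus K$, where $E$ is flat and of rank $8-j$. We place the five-brane on

$$U=\mathbb P(E),\qquad N=\nu\oplus(K\otimes L). \tag{6.2}$$

We need five cases.

| $i$ | $X$ | $F$ | $Y$ | $E$ | $K$ | $U_i$ |
|---|---|---|---|---|---|---|
| 0 | point | $\mathbb R^{13}$ | point | $\mathbb R^8$ | $\mathbb R^5$ | $\mathbb{RP}^7$ |
| 1 | $\mathbb{CP}^2$ | $TX\oplus\mathbb R^5$ | $\mathbb{CP}^1$ | $\mathbb R^6$ | $\mathcal O(1)\oplus\mathbb R$ | $\mathbb{RP}^5\times S^2$ |
| 2 | $\mathbb{HP}^2$ | $\mathbb R^5$ | $\mathbb{HP}^1$ | $\mathbb R^4$ | $\mathbb R$ | $\mathbb{RP}^3\times S^4$ |
| 3 | $\mathbb{HP}^2$ | $\mathbb R^5$ | $\mathbb{CP}^2$ | $\mathbb R^4$ | $\mathbb R$ | $\mathbb{RP}^3\times\mathbb{CP}^2$ |
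| 4 | $\mathbb{HP}^2$ | $\mathcal H\oplus\mathbb R$ | $\mathbb{RP}^4$ | $3\ell\oplus\mathbb R$ | $\ell$ | $\mathbb P(3\ell\oplus\mathbb R)$ |

Here $\mathcal H$ is the tautological quaternionic line. The bundle $\ell$ is the tautological line of $\mathbb{RP}^4$, and we put $b=w_1(\ell)$. In the last row $Y$ is embedded in the homotopy class for which $\mathcal H|_Y=4\ell$. This is possible because a map from a closed connected four-manifold to a simply connected eight-manifold is homotopic to an embedding [21].

Let $h$ and $y$ generate the cohomology of $\mathbb{CP}^2$ and $\mathbb{HP}^2$. In the last three rows $y$ is odd on $Y$, so $Y$ is dual to $y$ modulo two. Let $\chi$ be the Euler number of $\nu$, with twisted coefficients for $i=4$ and with $\chi=1$ for $i=0$. In every case $\chi$ is odd.

**The $C$-field.** Let $\kappa\subset K$ be a trivial line summand for $i=0,1$, and let $\kappa=K$ otherwise. For $i\ge2$ let $e_F$ be the twisted Euler form of the vertical tangent bundle of $Z\to X$. From (6.1),

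$$w_4(Z)=x^4\quad(i=0),\qquad h(x^2+h)\quad(i=1),\qquad y+e_F\quad(i\ge2). \tag{6.3}$$

The eight-manifold $\mathbb P(E\oplus\kappa)$ is dual modulo two to $x^4$, $h(x^2+h)$ and $y$ respectively. Cut along $U$, it will serve as a Dirac brane carrying half a unit of flux.

Identify a tube around $Y$ with the unit disc bundle of $\nu$. Take $F$ and its connection there to be pulled back from $Y$. A point of $S(F)$ over the tube is $(n,v,k)\in\nu\oplus E\oplus K$, with $|v|^2+|k|^2=1$. Put $\varphi(n,v,k)=(n,k)$. This is a map to the total space of the oriented bundle $\nu\oplus K$, and it vanishes on the double cover of $U$.

On $S(\nu\oplus K)$ let $\theta$ be half a Thom form of the submanifold $S(\kappa)$, chosen odd under $k\to-k$. The class of $\theta-\frac12e$ has zero fibre integral, so it comes from $Y$. It is also odd, so it vanishes. Hence $\theta-\frac12e=d\beta$ with $\beta$ odd. Extend these forms radially. Let $f$ be a radial cutoff with small support, equal to one near the zero section, and define

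$$g=\varphi^*\big(\theta-d(f\beta)\big). \tag{6.4}$$

This descends to a closed twisted form on $Z^\circ$. It is supported over the tube and equals $\frac12e$ on the boundary. By construction $2g$ represents the twisted integral class dual to $\mathbb P(E\oplus\kappa)\setminus U$. By (6.3), the following are therefore properly quantized:

$$G=g\quad(i=0,1),\qquad G=g+\tfrac12s\,e_F\quad(i\ge2). \tag{6.5}$$

The sign $s=\pm1$ is at our disposal, and we orient $U$ so that the flux is positive. For $i\ge2$ the bundle $F$ is flat over the tube. There $e_F$ is the volume form of the fibre $\mathbb{RP}^4$, with total integral one, and it restricts to zero on $U$. Thus $\bar G=0$ in all five cases.

**The Chern–Simons term.** We make $Y$ totally geodesic and use in (6.1) the connection pulled back from $X$. Along $U$ this replaces the round connection on $T\mathbb{RP}^{7-j}\oplus\mathbb R$ by the flat one. The replacement does not affect (2.6), since the transgression forms are $O(8-j)$-invariant forms of positive degree on a sphere, and hence vanish.

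Now $I_8$ is pulled back from $X$. The forms $g^3$ and $gI_8$ are pulled back from the total space of $\nu\oplus K$, which has dimension at most nine, so they vanish. The integral in (2.6) is therefore zero for $i=0,1$.

For $i\ge2$ we also have $e_F^2g=0$. In $\int e_Fg^2$ only the restrictions of $g$ to the slices of constant $(v,k)$ contribute. For $k\ne0$ such a restriction is a closed compactly supported form on $\nu$, with fibre integral $\pm\frac12$. Its square integrates to $\pm\chi/4$. Using (2.2) for the remaining terms we obtain

$$\int_{Z^\circ}\Big(\tfrac16G^3-GI_8\Big)=s\Big(\tfrac12J_X\pm\tfrac{\chi}{16}\Big),\qquad J_X=\int_XJ(TX,F). \tag{6.6}$$

**The fermions.** We use Donnelly's theorem [22], as was done for pin manifolds in [23, 11]. Let $\tau$ be an isometric involution of a manifold with boundary, lifted to the spinors and free on the boundary. The theorem states that the trace of $\tau$ on the index equals the usual fixed point integral minus the equivariant $\xi$-invariant of the boundary.

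We apply this to $\tau=-1$ on the disc bundles $D(F)$ and $D(E)$. We give their fibres small rotationally symmetric metrics of positive scalar curvature, cylindrical near the boundary. By the Lichnerowicz formula all kernels and indices then vanish.

On $D(F)$ the dimension is odd and $\tau$ reverses orientation. One lets it act with opposite signs on the domain and range of the Dirac operator, and the fixed point integrand is then the one given by Freed [24]. Twisting by $L$ reverses the spectrum of $D_Z$, so the equivariant invariant of $S(F)$ is twice the invariant of $Z$. With (6.1) we get

$$2\xi(D_Z;TZ-2)=\pm\int_X\frac{\hat A(X)\,{\rm ch}(TX-F-3)}{\prod_{r=1}^{6-j}2\cosh(f_r/2)}, \tag{6.7}$$

where $\pm f_r$ are the Chern roots of $F$.

For a real bundle, ${\rm ch}={\rm rank}+p_1+\frac1{12}(p_1^2-2p_2)+\dots$. Also

$$\hat A(X)\Big/\prod_r\cosh(f_r/2)=1-\tfrac1{24}p_1(X)-\tfrac18p_1(F)+\dots$$

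For $i=0$ the integral in (6.7) is $2^{-6}(-16)$. For $i=1$, where $p_1(X)=p_1(F)=3$, it is $2^{-4}(-8)(-\frac12)$. For $i\ge2$ the virtual bundle has rank zero, and comparison with (3.2) gives $2^{-2}\cdot8J_X$. Thus

$$\tfrac12\xi(D_Z;TZ-2)=\pm\tfrac1{16}\quad(i=0,1),\qquad\pm\tfrac12J_X\quad(i\ge2). \tag{6.8}$$

On $D(E)$ the fibres are conformally flat and $E$ is flat. The ordinary index density is therefore pulled back from $Y$ and vanishes in degree eight. This gives $\xi(D_U)+\xi(D_U\otimes L)=0$.

At the fixed set $Y$, the involution acts on $\mathbb S(N)$ as the chirality operator of $\nu$, up to a phase. Its equivariant Chern character is then the Euler form of $\nu$ times the rank $2^{(4-j)/2}$ of $\mathbb S(K)$. The normal bundle $E$ supplies a denominator $2^{(8-j)/2}$. So $\xi(D_U)-\xi(D_U\otimes L)=\pm\chi/4$, and

$$\xi(D_U)=-\xi(D_U\otimes L)=\pm\frac\chi8. \tag{6.9}$$

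**The self-dual field.** Reflection in a trivial summand of $E$ is an orientation-reversing isometry of $U$ that preserves $L$. Hence $\eta(U)=0$.

The twisted cohomology of an odd-dimensional real projective space is $\mathbb Z_2$ in odd degrees and zero in even degrees. So $T=0$ and $\gamma=0$ for $i\le3$.

On $U_4$ we have

$$w(U_4)=(1+b)^5(1+x)(1+x+b)^3,\qquad w_2=bx,\qquad w_3=b^2x+bx^2.$$

The fibre integral of $x^{3+r}$ is the degree $r$ term of $w(E)^{-1}=1+b+b^4$. Therefore

$$b^4x^3=b^3x^4=x^7=1,\qquad b^2x^5=bx^6=0. \tag{6.10}$$

The Serre spectral sequence bounds the order of $H^4(U_4;\tilde{\mathbb Z})$ by four. The twisted Bocksteins of $w_3$ and $b^3$ reduce modulo two to $b^2x^2+bx^3$ and $b^4+b^3x$, which are independent. So $T=\mathbb Z_2^2$.

The flat field $t=\frac12w_3$ has self-linking

$$\langle t,t\rangle=\tfrac12\int xw_3^2=\tfrac12. \tag{6.11}$$

Hence $T$ has an orthogonal basis of two elements of self-linking $\frac12$, and on each of them $q=\pm\frac14$. The sum in (3.6) is $(1\pm i)(1\pm i)$, with independent signs.

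Finally, for $i\ge2$ we choose $s$ so that the terms $\frac12J_X$ in (6.6) and (6.8) cancel in $\Phi$. In all five cases we have then shown that

$$\mathcal A(U_i)-\gamma\in\{0,\pm\chi/8\}\ \text{ with }\chi\text{ odd},\qquad\gamma\in\{0,\pm\tfrac14\}. \tag{6.12}$$

## 7 Cancellation of the anomaly

Several relative signs were left open in the last section. We need only determine one of them, that for $\mathbb{RP}^7\subset\mathbb{RP}^{12}$. The structure of $\Omega_7$ will fix the rest.

On the round $\mathbb{RP}^{12}$ the two connections $\nabla_v\pm\frac12c(v)$ are flat, where $c$ is Clifford multiplication. The holonomy of each commutes with the irreducible action of $Spin(13)$ on Killing spinors, so it is $\pm1$. The chirality operator exchanges the two connections and is odd under the antipodal map, so the two holonomies are opposite. One of the connections therefore trivializes the Clifford module by Killing spinors, whose Dirac eigenvalue has a definite sign $\epsilon$.

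Since $\mathbb{RP}^7$ is totally geodesic, this same connection trivializes both halves of the module along it, with the same $\epsilon$.

For a module of rank $r$ on $\mathbb{RP}^n$ trivialized in this way, the Dirac eigenvalues are $\epsilon(-1)^k(\frac n2+k)$ for $k\ge0$, with multiplicities $r\binom{n+k-1}{k}$ [25]. The eta invariant is the Abel sum

$$\epsilon r\sum_k(-1)^k\binom{n+k-1}{k}=\epsilon r\,2^{-n}.$$

Thus $\xi(D_Z)=\epsilon/128$ and $\xi(D_U)=\epsilon/8$. By (6.1), $TZ-2=13L-3$, which counts as $-16$ Dirac fields. These values agree with (6.8) and (6.9), and give an independent check of their normalization. The other terms in (3.7) vanish, so

$$\mathcal A(U_0)=-\frac12\Big(-\frac{16\epsilon}{128}\Big)-\frac12\cdot\frac\epsilon8=\frac\epsilon{16}-\frac\epsilon{16}=0. \tag{7.1}$$

Let us now determine $\Omega_7$. By (2.5) and the evenness of the index,

$$\rho=\tfrac12\big[\xi(D_U)-\xi(D_U\otimes L)\big]\pmod 1 \tag{7.2}$$

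is a bordism invariant. By (6.9) it is an odd multiple of $\frac18$ on each $U_i$. Four further invariants are Stiefel–Whitney numbers.

| | $x^7$ | $x\,w_2\,w_4(N)$ | $x^3w_2^2$ | $x^2w_2w_3$ |
|---|---|---|---|---|
| $U_0$ | 1 | 0 | 0 | 0 |
| $U_1$ | 0 | 1 | 0 | 0 |
| $U_2$ | 0 | 0 | 0 | 0 |
| $U_3$ | 0 | 0 | 1 | 0 |
| $U_4$ | 1 | 1 | 0 | 1 |

The entries follow from (6.2). On $U_0$ and $U_2$ we have $w_2=0$. On $U_1$ we have $w_2=x^2$ and $w_4(N)=hx^2$. On $U_3$ we have $w_2=h$ and $w_4(N)=h^2$. On $U_4$ we have $w(\nu)=(1+b)^{-1}$, so that $w_4(N)=b^3x$, and we use (6.10).

These five invariants map the subgroup generated by the $U_i$ onto $\mathbb Z_8\times\mathbb Z_2^4$, which has order 128. By (5.3) the $U_i$ generate the whole group, and

$$\Omega_7\cong\mathbb Z_8\times\mathbb Z_2^4. \tag{7.3}$$

In particular $2\Omega_7$ is generated by $2U_0$. So (7.1) implies that $\mathcal A$ takes only the values $0$ and $\frac12$.

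It follows that $\mathcal A(U_i)-\gamma$ is a multiple of $\frac14$. Since $\chi$ is odd, (6.12) forces $\mathcal A(U_i)=\gamma$. But $\gamma$ is never $\frac12$, so $\mathcal A(U_i)=0$ for every $i$. By (4.2) the anomaly vanishes identically. This proves (3.8).

The proof applies to any extension of $\Phi$ in section three. Let us show that there is only one. The difference $\delta$ of two extensions is a bordism invariant of $(U,N,C)$. Hence $\mu(a)=\delta(C+a)-\delta(C)$ is a bordism invariant of $(U,N,C,a)$ which vanishes at $a=0$.

Degree seven is in the stable range of $K(\mathbb Z,4)$. So $\mu$ depends only on the class of the three-cycle dual to $a$ in $H_3(\mathcal B;\tilde{\mathbb Z})$, where $\mathcal B$ is the classifying space of brane structures with $C$-field. By (2.4), the third Postnikov stage of $\mathcal B$ is $B\mathbb Z_2\times K(\mathbb Z_2,2)$. The Künneth formula then gives $H_3(\mathcal B;\tilde{\mathbb Z})=\mathbb Z_2$, and by (6.11) this group is detected by $w_3$.

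Thus either $\mu=0$ or $\mu(a)=\langle t,a\rangle$ with $t=\frac12w_3$. The second possibility would shift $\gamma$ on $U_4$ by $-q(t)=\pm\frac14$. It would not change $\Phi$ there, since that configuration lies in a closed $Z$. This contradicts $\mathcal A=0$. So $\mu=0$, the two extensions have the same $q$, and $\mathcal A=0$ gives $\delta=0$.

In particular every character of the eleven-dimensional bordism group of [11] vanishes on $S(N)$. Hence $S(N)$ always bounds, and every triple $(U,N,C)$ occurs in some closed $Z$. The ambiguity in the bulk action discussed in [11] is therefore not felt by the five-brane.

The result also tests the action of parity on the world volume. If the fermions were twisted by $L$, the anomaly polynomial would be unchanged, and so would every computation on orientable manifolds. By (7.2), however, the anomaly would then be $\rho$, which has order eight. Of the two assignments, only the one appropriate to Goldstinos is consistent.

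We end by comparing with the orientable case. When $L$ is trivial, (5.2) shows that $U$ always bounds, in agreement with [9]. The self-dual contribution (4.1) is then the one used by Monnier [7], and the cancellation reduces to the identity (3.2) of [2, 4]. The topological restrictions of [3] are not needed at any stage.
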